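\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\JJ}{\mathcal{J}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\Red}{Red}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\lfix}{lfix}
\DeclareMathOperator{\rfix}{rfix}

\title{The $0$-Renner Monoids, their $\RR$-order\\ and their Representation Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

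\begin{document}
\maketitle

\begin{abstract}
Gay and Hivert proved that the $q$-rook algebra degenerates at $q=0$ to the algebra of a $\JJ$-trivial monoid whose right order is a lattice. We construct such a $\JJ$-trivial monoid $R^0$ for every Renner monoid $R$, in every Cartan type.

For every reductive monoid we describe the right order of $R^0$ by inversion sets, and we give a necessary and sufficient condition for it to be a lattice. For the monoid of an irreducible representation, the order is a lattice if and only if the weight polytope is simple.

We also determine the simple modules, the projective modules and the quiver of $R^0$. Projective modules remain projective over the $0$-Hecke monoid, and we decompose their restrictions.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The degeneracy at $q=0$, from permutations to rooks}

At $q=0$, the Iwahori--Hecke algebra of a finite Coxeter group $W$ becomes the algebra of the $0$-Hecke monoid $H^0(W)$. Its simple and projective modules were found by Norton~\cite{Nor}, and its quiver by Duchamp--Hivert--Thibon~\cite{DHT} and Fayers~\cite{Fay}. Denton--Hivert--Schilling--Thi\'ery~\cite{DHST} showed that much of this theory follows from the fact that $H^0(W)$ is $\JJ$-trivial. The right order of $H^0(W)$ is the weak order of $W$, which is a lattice.

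When the general linear group is replaced by the monoid of all matrices, the symmetric group is replaced by the rook monoid $R_n$, and the Hecke algebra by Solomon's $q$-rook algebra~\cite{Sol04,Hal}. Gay and Hivert~\cite{GH} proved that this algebra degenerates to the algebra of a $\JJ$-trivial monoid $R_n^0$. They showed that the right order of $R_n^0$ is a lattice, described its representation theory, and proved that its algebra is projective over the $0$-Hecke algebra.

\subsection{Renner monoids}

Every reductive algebraic monoid has a Renner monoid, which plays the part of the Weyl group. The rook monoid is the case of the natural representation of $\mathbf{GL}_n$. Even for a fixed group there are many Renner monoids, since each Weyl-invariant rational cone of weights gives one.

Two earlier works are close to this one. Gay's thesis~\cite{Gay} treats the classical Renner monoids of types $B$ and $D$. It constructs $0$-Renner monoids for these families, proves that they are $\JJ$-trivial, studies their representations, and finds that the lattice property no longer holds. Godelle~\cite{God} introduced generalised Renner--Coxeter systems, which include all Renner monoids as well as infinite ones coming from Kac--Moody groups. He attached a generic Hecke algebra to each of them. We work in his setting and prove the following.

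\begin{main}
Let $R$ be a generalised Renner monoid with unit group $W$.
\begin{enumerate}
\item The Hecke algebra of $R$ degenerates at $q=0$ to the algebra of a $\JJ$-trivial monoid $R^0$, which is in bijection with $R$. For the rook monoid, $R^0=R_n^0$.
\item If $R$ comes from a reductive monoid, the right order of $R^0$ is a lattice if and only if the cone of weights satisfies the conditions {\rm(L1)--(L3)} of Definition~\ref{def:L}.
\item If $R$ comes from an irreducible representation of highest weight $\mu$, the right order of $R^0$ is a lattice if and only if the polytope $\operatorname{conv}(W\mu)$ is simple.
\item If $R$ is finite, the simple modules, the projective modules and the quiver of $R^0$ are given by Theorems~\ref{thm:simple} and~\ref{thm:quiver}. Every projective $R^0$-module is projective over $H^0(W)$.
\end{enumerate}
\end{main}

Part~3 accounts both for the lattice theorem of~\cite{GH}, where the polytope is a simplex, and for the failure in types $B$ and $D$, where it is a cross-polytope. It also produces lattices in every Cartan type.

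\subsection{Outline of the paper}

Section~\ref{sec:back} attaches sets of roots to the idempotents of $R$. These replace the rook vectors and codes of~\cite{GH}.

Section~\ref{sec:def} defines $R^0$ by a presentation and by an action, and shows that the two definitions agree (Theorem~\ref{thm:basis}). This step is a renormalisation of Godelle's construction, with a short proof included.

Section~\ref{sec:order} is the core of the paper. It compares two elements by their inversion sets (Theorem~\ref{thm:order}), proves the lattice criterion (Theorem~\ref{thm:lattice}), and applies it to weight polytopes (Theorem~\ref{thm:polytope}).

Section~\ref{sec:rep} gives the representation theory. The Matsumoto theorem and the tower of monoids studied in~\cite{GH} are not generalised here.

\section{Background}\label{sec:back}

\subsection{Renner monoids}

We use standard facts on Coxeter groups~\cite{BB}. For a Coxeter system $(W,S)$, let $\Phi=\Phi^+\sqcup\Phi^-$ be the roots and $\alpha_s$ the simple roots. For $I\subseteq S$, let $W_I$ and $\Phi_I$ be the parabolic subgroup and its roots. When $W_I$ is finite, $w_I$ is its longest element. The minimal representatives of the cosets $wW_I$ and $W_Iw$ form the sets $W^I$ and ${}^IW$. We recall Deodhar's lemma: if $v\in{}^IW$ and $s\in S$, then either $v\alpha_s\notin\Phi_I$ and $vs\in{}^IW$, or $v\alpha_s\in\Phi_I$ and $vs=tv$ with $t\in I$.

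Let $R$ be an inverse monoid with unit group $W$ and semilattice of idempotents $E$, such that $R=EW$. For $F\in E$ put
\[
w(F)=wFw^{-1},\qquad W(F)=\{w\mid w(F)=F\},\qquad W_*(F)=\{w\mid wF=Fw=F\}.
\]
Following~\cite[Definition 1.4]{God}, $(R,\Lambda,S)$ is a \emph{generalised Renner--Coxeter system} if:
\begin{itemize}
\item $(W,S)$ is a Coxeter system;
\item $\Lambda$ is a subsemilattice of $E$ meeting each $W$-orbit once, and every pair $F'\le F$ in $E$ is simultaneously conjugate to a pair in $\Lambda$;
\item for $e\in\Lambda$, one has $W(e)=W_{\lambda(e)}$ and $W_*(e)=W_{\lambda_*(e)}$ for subsets $\lambda(e),\lambda_*(e)$ of $S$;
\item $\lambda^*(e)=\lambda(e)\setminus\lambda_*(e)$ is an increasing function of $e$.
\end{itemize}
Then $\lambda_*$ is decreasing, and $W(e)=W_*(e)\times W^*(e)$ with $W^*(e)=W_{\lambda^*(e)}$. Let $\Red(e,f)$ be the set of minimal representatives of the double cosets $W(e)wW(f)$.

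\begin{proposition}[{\cite[Proposition 1.11, Lemma 1.12]{God}}]\label{prop:god}
Every $r\in R$ has a unique normal form $r=uev$ with $e\in\Lambda$, $u\in W^{\lambda(e)}$ and $v\in{}^{\lambda_*(e)}W$. If $e,f\in\Lambda$ and $w\in\Red(e,f)$, then $ewf\in\Lambda$ and $w\in W_*(ewf)$.
\end{proposition}

We call $e$ the \emph{type} of $r$, and $\ell(r)=\ell(u)+\ell(v)$ its \emph{length}. Writing $v=v_1v_2$ with $v_1\in W^*(e)$ and $v_2\in{}^{\lambda(e)}W$ shows that $r^{-1}$ has the same type and length.

We also write $r=Fw$, where $F=u(e)$ is the \emph{face} of $r$ and $w$ is determined up to left multiplication by $W_*(F)$. For $f\in E$ one has $(Fw)f=(F\wedge w(f))\,w$.

\subsection{The roots of an idempotent}

For $e\in\Lambda$ set
\[
\Phi_*(e)=\Phi_{\lambda_*(e)},\qquad \Phi^*(e)=\Phi_{\lambda^*(e)},\qquad \Phi_+(e)=\Phi^+\setminus\Phi_{\lambda(e)}.
\]
These sets are $W(e)$-stable, so conjugation defines $\Phi_*(F)$, $\Phi^*(F)$ and $\Phi_+(F)$ for all $F\in E$. The same goes for $W^*(F)$. The reflection $s_\beta$ stabilises $F$ if and only if $\beta$ lies in $\Phi(F)=\Phi_*(F)\sqcup\Phi^*(F)$. Conjugating a pair $F'\le F$ into $\Lambda$ gives
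\begin{equation}\label{eq:mono}
\begin{aligned}
\Phi_*(F)&\subseteq\Phi_*(F'), &\qquad \Phi_+(F)&\subseteq\Phi_+(F')\cup\Phi_*(F'),\\
\Phi^*(F')&\subseteq\Phi^*(F), & \Phi_+(F')&\subseteq\Phi_+(F)\cup\Phi^*(F).
\end{aligned}
\end{equation}
Finally, put
\[
\Delta(F)=\Phi_+(F)\cup(\Phi^*(F)\cap\Phi^+).
\]
This set is $W_*(F)$-stable, and $\Phi=\Delta(F)\sqcup-\Delta(F)\sqcup\Phi_*(F)$. If $F=u(e)$ with $u\in W^{\lambda(e)}$, then
\begin{equation}\label{eq:delta}
\Delta(F)=u\bigl(\Phi^+\setminus\Phi_*(e)\bigr).
\end{equation}

\subsection{Reductive monoids and cones}\label{sec:cones}

Let $W$ be a finite reflection group of a Euclidean space, and let $C$ be a $W$-stable polyhedral cone spanning that space. These data define a generalised Renner monoid $R(C)$ as follows~\cite[\S4.4]{Mok}:
\begin{itemize}
\item $E$ is the face lattice of $C$;
\item $W_*(F)$ is the pointwise stabiliser of $F$;
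\item $\Lambda$ consists of the faces whose relative interior meets the closed dominant chamber.
\end{itemize}
The Renner monoid of a reductive monoid is $R(C)$, where $C$ is spanned by the characters of the closure of a maximal torus~\cite{Sol95,Ren05}. For an irreducible representation of highest weight $\mu$, the cone $C$ is the cone over $\operatorname{conv}(W\mu)$. This is the case of the \emph{$\JJ$-irreducible} monoids.

In this setting $\Phi_*(F)=\Phi\cap F^\perp$ and $\Phi^*(F)=\Phi\cap\Span F$. The set $\Phi_+(F)$ consists of the roots that are nonnegative and not identically zero on $F$. The zero set of such a root is a proper face of $F$, whence
\begin{equation}\label{eq:join}
\Phi_+(F_1\vee F_2)\subseteq\Phi_+(F_1)\cup\Phi_+(F_2).
\end{equation}
By~\eqref{eq:delta}, $\Delta(F)$ is the set of roots that are positive on a suitable vector.

\subsection{$\JJ$-trivial monoids}\label{sec:jtriv}

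A monoid $M$ is \emph{$\JJ$-trivial} if $MxM=MyM$ implies $x=y$. In such a monoid, if a product fixes an element under left or right multiplication, then so does each factor.

Assume that $M$ is also finite, and consider right modules over a field. We use the following results of~\cite[Section 3]{DHST}.
\begin{itemize}
\item For an idempotent $\varepsilon$, the conditions $\varepsilon m=\varepsilon$, $m\varepsilon=\varepsilon$ and $\varepsilon\in MmM$ are equivalent.
\item The simple modules are one-dimensional and indexed by the idempotents. On the module of $\varepsilon$, an element $m$ acts by $1$ if $\varepsilon m=\varepsilon$, and by $0$ otherwise.
\item Let $\lfix(x)$ be the zero of the submonoid $\{m\mid mx=x\}$, and define $\rfix(x)$ symmetrically. The projective cover of the simple module of $\varepsilon$ has basis $\{x\mid\lfix(x)=\varepsilon\}$. The action is by multiplication, and a product outside the basis is replaced by~$0$.
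\item The Cartan invariants count the elements with given $\lfix$ and $\rfix$.
\end{itemize}

\section{The $0$-Renner monoid}\label{sec:def}

In this section $(R,\Lambda,S)$ is arbitrary, and $W$ may be infinite.

\subsection{Definition by generators and relations}

\begin{definition}\label{def:pres}
Let $\HH_q(R)$ be the $\Z[q]$-algebra generated by the $\pi_g$, for $g\in S\cup\Lambda$, subject to $\pi_1=1$, the braid relations among the $\pi_s$, and
\begin{alignat}{2}
\pi_s^2&=(1-q)\pi_s+q &\qquad& s\in S,\tag{R1}\\
\pi_s\pi_e&=\pi_e\pi_s && e\in\Lambda,\ s\in\lambda^*(e),\tag{R2}\\
\pi_s\pi_e&=\pi_e\pi_s=\pi_e && e\in\Lambda,\ s\in\lambda_*(e),\tag{R3}\\
\pi_e\pi_w\pi_f&=\pi_{ewf} && e,f\in\Lambda,\ w\in\Red(e,f).\tag{R4}
\end{alignat}
Here $\pi_w$ is the product along a reduced word for $w$. At $q=0$ these relations present a monoid, the \emph{$0$-Renner monoid} $R^0$.
\end{definition}

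Once $q$ is inverted, the elements $q^{-1}\pi_s$ and $\pi_e$ satisfy the relations of Godelle's generic Hecke algebra~\cite{God} with parameter $q^{-1}$. For the rook monoid, the elements $T_i=\pi_i+q-1$ and $\pi_e$ satisfy Halverson's relations, on which~\cite{GH} is based.

\subsection{Definition by action}

Call $s\in S$ an \emph{ascent} of $r$ if $\ell(rs)>\ell(r)$, and a \emph{descent} if $\ell(rs)<\ell(r)$.

\begin{lemma}\label{lem:asc}
Let $r=Fw$, $s\in S$ and $\beta=w\alpha_s$. Then $s$ is an ascent of $r$ if $\beta\in\Delta(F)$, it is a descent if $-\beta\in\Delta(F)$, and $rs=r$ if $\beta\in\Phi_*(F)$. Moreover, for $e\in\Lambda$, an ascent of $r$ is never a descent of $er$.
\end{lemma}

\begin{proof}
The first statement follows from the normal form, \eqref{eq:delta} and Deodhar's lemma.

For the second, $er=F'w$ with $F'=e\wedge F$. Suppose that $\beta\in\Delta(F)$ and $-\beta\in\Delta(F')$. By~\eqref{eq:mono}, $-\beta\in\Phi_+(F)\cup\Phi^*(F)$. Hence $\beta\in\Phi^*(F)\cap\Phi^+$. The root $-\beta$ is therefore negative, so it lies in $\Phi_+(F')$ and not in $\Phi_+(e)$. By~\eqref{eq:mono} again, $\beta\in\Phi^*(e)$. Thus $s_\beta$ stabilises $e$ and $F$, and hence $F'$. This contradicts $-\beta\in\Phi_+(F')$.
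\end{proof}

\begin{definition}\label{def:act}
The \emph{right operators} on the free module $\Z[q]R$ are $r\cdot\pi_e=re$ for $e\in\Lambda$, and, for $s\in S$,
\[
r\cdot\pi_s=\begin{cases}
rs&\text{if $s$ is an ascent of $r$},\\
r&\text{if $rs=r$},\\
(1-q)r+q\,rs&\text{if $s$ is a descent of $r$}.
\end{cases}
\]
The \emph{left operators} are their conjugates under the map $r\mapsto r^{-1}$.
\end{definition}

At $q=0$ these operators are functions from $R$ to $R$.

\begin{example}\label{ex:rook}
For the rook monoid, $C$ is the positive orthant, faces are subsets of $\{1,\dots,n\}$, and $\alpha_i=\epsilon_{i+1}-\epsilon_i$. The rook vector of $Fw$ has $r_i=w(i)$ if $w(i)\in F$, and $r_i=0$ otherwise. Then $w\alpha_i\in\Delta(F)$ if and only if $r_i<r_{i+1}$. So at $q=0$ the operator $\pi_{s_i}$ exchanges $r_i$ and $r_{i+1}$ when $r_i<r_{i+1}$, and each $\pi_e$ replaces an initial segment by zeros. These are the operators defining $R_n^0$ in~\cite{GH}.
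\end{example}

\subsection{Equivalence of the definitions}

We follow the classical method of commuting operators. For $r=uev$ in normal form, put $\pi_r=\pi_u\pi_e\pi_v$.

\begin{theorem}\label{thm:basis}
The right operators define a faithful action of $\HH_q(R)$, and $(\pi_r)_{r\in R}$ is a basis of $\HH_q(R)$. In particular, $r\mapsto\pi_r$ is a bijection from $R$ to $R^0$. Under this bijection, the right and left operators at $q=0$ are the right and left multiplications by the generators.
\end{theorem}

\begin{proof}
Let $H$ be the Hecke algebra of $W$, defined by (R1) and the braid relations. Let $H_e$ and $H_e^*$ be its parabolic subalgebras for $\lambda(e)$ and $\lambda^*(e)$. View $H_e^*$ as the quotient of $H_e$ in which $\pi_s=1$ for $s\in\lambda_*(e)$. The bimodule
\[
X_e=H\otimes_{H_e}H_e^*\otimes_{H_e}H
\]
has the basis $\pi_u\otimes\pi_{v_1}\otimes\pi_{v_2}$, indexed by the elements $uev_1v_2$ of type $e$. By Deodhar's lemma, right multiplication by $\pi_s$ on $X_e$ is the right operator $\pi_s$. The same holds on the left by symmetry.

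We claim that every left operator commutes with every right operator. For two elements of $S$ this holds because $X_e$ is a bimodule. For two elements of $\Lambda$ it is associativity in $R$. By symmetry, it remains to compare left multiplication by $e$ with the right operator $\pi_s$. They clearly commute on $r$ if $rs=r$. The other elements come in pairs $\{r,rs\}$, where $s$ is an ascent of $r$. By Lemma~\ref{lem:asc}, either $s$ is an ascent of $er$ or $ers=er$. In both cases
\[
(er)\cdot\pi_s=ers,\qquad (ers)\cdot\pi_s=(1-q)\,ers+q\,er,
\]
which proves the claim.

We have $1\cdot\pi_u\pi_e\pi_v=uev$ for every normal form. Symmetrically, every $r$ is obtained from $1$ by left operators. So an element of the algebra generated by the right operators is determined by its value on $1$. The two sides of each relation have the same value on $1$. Hence $\HH_q(R)$ acts, and the $\pi_r$ act as linearly independent operators.

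By (R2) and (R3), the submodule $H\pi_eH$ of $\HH_q(R)$ is a quotient of $X_e$, so it is spanned by elements $\pi_r$. Any $w\in W$ factors as $w=adb$ with lengths adding, where $a\in W(e)$, $d\in\Red(e,f)$ and $b\in W(f)$. Then $\pi_e\pi_w\pi_f=\pi_a\pi_{edf}\pi_b$. Therefore $\sum_eH\pi_eH$ is a subalgebra containing the generators, and the $\pi_r$ form a basis.

At $q=0$, every word in the generators sends $1$ to an element of $R$, so it equals some $\pi_r$. The last assertion holds because the left and right operators commute and agree on $1$.
\end{proof}

From now on we identify $R^0$ with $R$ as a set.

\begin{corollary}\label{cor:jtriv}
The monoid $R^0$ is $\JJ$-trivial, and its elements of type $1$ form the submonoid $H^0(W)$.
\end{corollary}

\begin{proof}
Multiply $r$ on the right by a generator, and suppose that $r$ is changed. If the generator is $\pi_s$, the type is preserved and the length increases. If it is $\pi_f$, the face strictly decreases, and so does the type. The same alternative holds on the left, by inversion. Hence a sequence of left and right multiplications can return to $r$ only if it never leaves $r$. The second statement is clear.
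\end{proof}

\section{The $\RR$-order}\label{sec:order}

In this section $R=R(C)$ is as in Section~\ref{sec:cones}. We write $x\preceq y$ if $\pi_y\in\pi_xR^0$. This is Green's $\RR$-order, reversed so as to extend the right weak order of $W$.

If $x\preceq y$, the face of $y$ is contained in the face of $x$. Let $R_F$ be the set of elements with face $F=u(e)$. The map $uev\mapsto v$ identifies $R_F$ with ${}^{\lambda_*(e)}W$, which is an interval of the right weak order. So each $R_F$ is a lattice. The difficulty is to compare elements with different faces.

\subsection{Inversion sets}

\begin{definition}
The \emph{inversion sets} of a face $F$ are the sets $\Inv(F,w)=\Delta(F)\cap w\Phi^-$, for $w\in W$.
\end{definition}

For $k\in W_*(F)$ one has $\Inv(F,kw)=k\Inv(F,w)$. So an element of $R_F$ determines a $W_*(F)$-orbit of inversion sets. The bottom of $R_F$ has inversion set $\emptyset$, and the top has $\Delta(F)$.

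\begin{lemma}\label{lem:fibre}
One has $Fw\preceq Fw'$ if and only if $\Inv(F,w)\subseteq\Inv(F,kw')$ for some $k\in W_*(F)$.
\end{lemma}

\begin{proof}
An ascent $s$ adds the root $w\alpha_s$ to $\Inv(F,w)$. This proves the direct implication.

Conversely, we may assume $k=1$, and we argue by induction on $\ell(w^{-1}w')$. If $w\ne w'$, choose $s$ such that $\beta=w\alpha_s\in w'\Phi^-$. Then $-\beta\in w\Phi^-\setminus w'\Phi^-$, so $-\beta\notin\Delta(F)$. Hence $Fw\preceq Fws$ by Lemma~\ref{lem:asc}. Moreover $\Inv(F,ws)\subseteq\Inv(F,w')$, and the induction applies.
\end{proof}

For $N\subseteq\Delta(F')$, let $\langle F',N\rangle$ be the smallest face that contains $F'$ and is stable under all $s_\beta$ with $\beta\in N$. Equivalently, it is the smallest face $G\ge F'$ with $N\subseteq\Phi^*(G)$.

\begin{definition}
Let $F'\le F$. A set $N\subseteq\Delta(F')$ is \emph{transversal} to $F$ if $\langle F',N\rangle\wedge F=F'$. The \emph{trace} of $(F,w)$ on $F'$ is $\Inv(F,w)\cap\Delta(F')$. The element $Fw$ \emph{reaches} $F'$ if this trace is transversal to $F$.
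\end{definition}

The last notion does not depend on the choice of $w$, since $W_*(F)\subseteq W_*(F')$. A subset of a transversal set is transversal. We also have
\begin{equation}\label{eq:trans}
G\wedge F=F'\quad\Longrightarrow\quad\Delta(F')\cap\Phi^*(G)\subseteq\Delta(F).
\end{equation}
Indeed, by~\eqref{eq:mono} a root $\beta\in\Delta(F')\setminus\Delta(F)$ lies in $\Phi_+(F')\cap\Phi^*(F)$. If it were also in $\Phi^*(G)$, then $s_\beta$ would stabilise $G\wedge F=F'$, which is impossible for $\beta\in\Phi_+(F')$.

In particular, a transversal inversion set $\Inv(F',w)$ is contained in $\Delta(F)$, and it is the trace of $(F,w)$.

\medskip
For a face $G$ and $w\in W$, let $w_G\in W$ be defined by
\[
w_G\Phi^+=\Phi_+(G)\cup(w\Phi^+\cap\Phi(G)).
\]
This is Tits' projection of the chamber $w$ onto the coset $\{w'\mid w'^{-1}(G)\in\Lambda\}$. For $F'\le G$, \eqref{eq:mono} gives
\begin{equation}\label{eq:proj}
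\Inv(F',w_G)=\Inv(F',w)\cap\Phi^*(G).
\end{equation}

Call a set of roots \emph{closed} if it contains every root that is a positive combination of two of its elements. The sets $w\Phi^-$ and $\Inv(F,w)$ are closed.

\begin{lemma}\label{lem:closed}
Let $Q$ be closed, and put $N=Q\cap\Delta(F')$ and $G=\langle F',N\rangle$. Then $Q\cap\Phi_+(G)=\emptyset$.
\end{lemma}

\begin{proof}
Suppose that $\gamma\in Q\cap\Phi_+(G)$. Since $N\subseteq\Phi^*(G)$, we have $\gamma\notin N$. So $\gamma\in\Phi_*(F')$ by~\eqref{eq:mono}.

Let $\beta\in N$. Choose $p\in F'$ with $(\beta,p)>0$. The point $s_\beta p=p-c\beta$, with $c>0$, lies in $G$. Hence $0\le(\gamma,s_\beta p)=-c(\gamma,\beta)$. So $(\gamma,\beta)\le0$ for all $\beta\in N$.

Suppose that $(\gamma,\beta)<0$ for some $\beta\in N$. Then $s_\gamma\beta$ is a positive combination of $\beta$ and $\gamma$, so it lies in $Q$. It also lies in $\Delta(F')$, which is $W_*(F')$-stable. Thus $s_\gamma\beta\in N$ and $(\gamma,s_\gamma\beta)>0$, a contradiction.

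Therefore $s_\gamma$ fixes $F'$ and $N$ pointwise. So it stabilises $G$, contradicting $\gamma\in\Phi_+(G)$.
\end{proof}

\begin{lemma}\label{lem:lift}
Suppose that the trace $N$ of $(F,w)$ on $F'$ is transversal to $F$, and let $G=\langle F',N\rangle$. Then $Fw\preceq F'w_G$ and $\Inv(F',w_G)=N$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:closed}, each root of $\Inv(F,w)$ lies in $\Phi(G)$ or in $-\Phi_+(G)$. In both cases it lies in $w_G\Phi^-$. So $Fw\preceq Fw_G$ by Lemma~\ref{lem:fibre}. Write $G=w_G(g)$ with $g\in\Lambda$. Then $(Fw_G)\cdot\pi_g=(F\wedge G)w_G=F'w_G$.

By~\eqref{eq:proj}, $\Inv(F',w_G)=\Delta(F')\cap\Phi^*(G)\cap w\Phi^-$. This set contains $N$, and it is contained in $N$ by~\eqref{eq:trans}.
\end{proof}

\begin{theorem}\label{thm:order}
One has $Fw\preceq F'w'$ if and only if $F'\le F$ and the trace $N$ of $(F,w)$ on $F'$ satisfies:
\begin{itemize}
\item[\rm(O1)] $N$ is transversal to $F$;
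\item[\rm(O2)] $N\subseteq\Inv(F',kw')$ for some $k\in W_*(F')$.
\end{itemize}
\end{theorem}

\begin{proof}
The conditions are sufficient by Lemmas~\ref{lem:lift} and~\ref{lem:fibre}.

Conversely, suppose that $F'w'=Fw\cdot\pi_a\pi_g\pi_b$ with $a,b\in W$ and $g\in\Lambda$. Write $Fw\cdot\pi_a=Fw''$ with $\Inv(F,w)\subseteq\Inv(F,w'')$, and put $G=w''(g)$. Then $F'=F\wedge G$ and $F'w''\preceq F'w'$. We have $N\subseteq\Inv(F',w'')$, so Lemma~\ref{lem:fibre} gives (O2).

Since $\Phi_+(G)\subseteq w''\Phi^+$, \eqref{eq:mono} gives $\Inv(F',w'')\subseteq\Phi^*(G)$. Hence $\langle F',N\rangle\le G$, which gives (O1).
\end{proof}

For rooks, (O1) forbids an inversion $(b,a)$ with $b\in F'$ and $a\in F\setminus F'$. Condition (O2) compares the other inversions and the number of zeros after each letter. This is the comparison of rook triples in~\cite{GH}.

\subsection{The lattice criterion}

\begin{definition}\label{def:L}
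We consider the following conditions on the cone $C$. The first two are required for all pairs of faces $F'\le F$, and they concern the inversion sets of $F'$ that are transversal to $F$.
\begin{itemize}
\item[\rm(L1)] If two such sets are conjugate under $W_*(F')$, they are conjugate under $W_*(F)$.
\item[\rm(L2)] One such set contains a $W_*(F')$-conjugate of each of the others.
\item[\rm(L3)] An element of $R$ that reaches $F_1$ and $F_2$ also reaches $F_1\vee F_2$.
\end{itemize}
\end{definition}

\begin{proposition}\label{prop:max}
Fix $F'\le F$. Conditions {\rm(L1)} and {\rm(L2)} hold for this pair if and only if, for every $y\in R_{F'}$, the set $\{x\in R_F\mid x\preceq y\}$ has a greatest element.
\end{proposition}

\begin{proof}
Assume first that the greatest elements exist. Given $y$, let $Fw_y$ be the greatest element below $y$, and let $N_y$ be the trace of $(F,w_y)$ on $F'$. By Theorem~\ref{thm:order} and Lemma~\ref{lem:lift}, $N_y$ is a transversal inversion set.

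Let $N=\Inv(F',w)$ be transversal, with $F'w\preceq y$. Then $Fw\preceq F'w\preceq y$ by Theorem~\ref{thm:order}, so $Fw\preceq Fw_y$. By Lemma~\ref{lem:fibre}, $N_y$ contains a $W_*(F)$-conjugate of $N$. Taking for $y$ the top of $R_{F'}$ gives (L2). Taking $y=F'w$, we have $|N_y|\le|N|$ by (O2), so $N$ is $W_*(F)$-conjugate to $N_y$. This applies to every transversal inversion set of $y$, which gives (L1).

\smallskip
Now assume (L1) and (L2). Let $\Inv(F',w_m)$ be the set given by (L2), and let $y_1$ be the meet of $y$ and $F'w_m$ in $R_{F'}$. By Lemma~\ref{lem:fibre}, we can write $y_1=F'w_1$ with $N_1=\Inv(F',w_1)$ transversal. Among all such $w_1$, choose one for which the set
\[
Z=\Delta(F)\cap\Phi_*(F')\cap w_1\Phi^+
\]
has the fewest elements.

We claim that $Z$ is empty. Suppose not. Since $\Delta(F)$ is the set of roots positive on some vector, $Z$ contains a simple root $\delta$ of the positive system $\Phi_*(F')\cap w_1\Phi^+$ of $\Phi_*(F')$. Replacing $w_1$ by $s_\delta w_1$ preserves $y_1$ and removes $\delta$ from $Z$. It replaces $G=\langle F',N_1\rangle$ by $s_\delta(G)$. So it suffices to show that $s_\delta(G)\wedge F=F'$.

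This is clear if $s_\delta$ stabilises $F$ or $G$. Otherwise $\delta\in\Phi_+(F)$. Lemma~\ref{lem:closed}, applied to $Q=w_1\Phi^-$, excludes $-\delta\in\Phi_+(G)$, so $\delta\in\Phi_+(G)$. Then $\delta$ is both nonnegative and nonpositive on $s_\delta(G)\cap F$. This intersection is thus fixed pointwise by $s_\delta$, and lies in $G\cap F=F'$. The claim follows.

Next let $\beta\in\Delta(F)\cap-\Delta(F')$. As $N_1\subseteq\Delta(F)$, we have $-\beta\notin N_1$, so $\beta\in w_1\Phi^-$. Together with the claim, this gives
\begin{equation}\label{eq:top}
\Inv(F,w_1)=N_1\cup\bigl(\Delta(F)\setminus\Delta(F')\bigr).
\end{equation}

We have $Fw_1\preceq y_1\preceq y$. Let $Fw\preceq y$ be arbitrary, with trace $N$ on $F'$. By Lemma~\ref{lem:lift}, $N$ is an inversion set of an element of $R_{F'}$. This element is below $y$ by (O2) and below $F'w_m$ by (L2), so it is below $y_1$. Hence $kN\subseteq N_1$ for some $k\in W_*(F')$. Both $N$ and $kN$ are transversal, so (L1) gives $kN=k_0N$ with $k_0\in W_*(F)$. Since $k_0$ preserves $\Delta(F)$ and $\Delta(F')$, \eqref{eq:top} yields $\Inv(F,k_0w)\subseteq\Inv(F,w_1)$. Thus $Fw\preceq Fw_1$.
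\end{proof}

\begin{theorem}\label{thm:lattice}
The $\RR$-order of $R^0$ is a lattice if and only if {\rm(L1)}, {\rm(L2)} and {\rm(L3)} hold.

In that case, let $y_1\in R_{F_1}$ and $y_2\in R_{F_2}$, put $F_0=F_1\vee F_2$, and let $z_i$ be the greatest element of $R_{F_0}$ below $y_i$. Then the meet of $y_1$ and $y_2$ is the meet of $z_1$ and $z_2$ in $R_{F_0}$.
\end{theorem}

\begin{proof}
Theorem~\ref{thm:order} has three immediate consequences. The bottom of $R_F$ is below every element whose face is contained in $F$. An element reaches $F'$ if and only if it is below some element of $R_{F'}$. The top of $R_{F'}$, for $F'$ the smallest face, is the maximum of $R$.

Suppose that the order is a lattice. For $F'\le F$ and $y\in R_{F'}$, the join of the nonempty set $\{x\in R_F\mid x\preceq y\}$ lies between the bottom and the top of $R_F$. So it belongs to that set, and Proposition~\ref{prop:max} gives (L1) and (L2).

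If $x\preceq y_i\in R_{F_i}$ for $i=1,2$, then the meet of $y_1$ and $y_2$ is above $x$. Its face contains $F_1\vee F_2$. It is also above the bottom of $R_{F_1\vee F_2}$, so its face is exactly $F_1\vee F_2$. This gives (L3).

Conversely, assume the three conditions. The elements $z_i$ exist by Proposition~\ref{prop:max}. Let $x=Fw$ be below $y_1$ and $y_2$. By (L3) and Lemma~\ref{lem:lift}, there is an element $x_0=F_0w''\succeq x$ with $\Inv(F_0,w'')\subseteq\Inv(F,w)$. The trace of $(F_0,w'')$ on $F_i$ is contained in that of $(F,w)$, and $F_0\le F$. So this trace satisfies (O1) and (O2), and $x_0\preceq y_i$. Hence $x\preceq x_0\preceq z_1\wedge z_2$.

This proves the formula for the meet. A finite meet-semilattice with a maximum is a lattice.
\end{proof}

\subsection{Simple polytopes}

Call $C$ \emph{simple} if the interval $[F',C]$ is a Boolean lattice for every face $F'$ other than the smallest one. The cone over a polytope is simple exactly when the polytope is simple.

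\begin{proposition}\label{prop:simple}
If $C$ is simple, the $\RR$-order of $R^0$ is a lattice.
\end{proposition}

\begin{proof}
If $F'$ is the smallest face, then $\Delta(F')\subseteq\Span F'$. All its subsets are transversal and fixed by $W_*(F')$, so (L1) and (L2) hold. Condition (L3) is also clear if $F_1$ or $F_2$ is the smallest face. We exclude these cases.

Let $G$ be the complement of $F$ in $[F',C]$. It is the intersection of the facets that contain $F'$ but not $F$. A set $N\subseteq\Delta(F')$ is transversal to $F$ if and only if $N\subseteq\Span G$. Moreover $\Span F\cap\Span G=\Span F'$, because the span of a face is the intersection of the spans of the facets containing it.

\smallskip\noindent(L2). Apply~\eqref{eq:proj} to the top of $R_{F'}$. It shows that $\Delta(F')\cap\Phi^*(G)$ is an inversion set. This set is transversal and contains all transversal sets.

\smallskip\noindent(L1). Let $N=\Inv(F',w)$ and $kN$ be transversal, with $k\in W_*(F')$. Put $w_1=w_G$ and $w_2=(kw)_G$. By~\eqref{eq:proj}, $\Inv(F',w_1)=N$ and $\Inv(F',w_2)=kN$. Lemma~\ref{lem:fibre} gives $F'w_1=F'w_2$. So $k'=w_2w_1^{-1}$ lies in $W_*(F')\cap W(G)$, and $kN=k'N$.

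Write $k'=k_0k_*$ with $k_0\in W^*(G)$ and $k_*\in W_*(G)$. Since $k_*$ fixes $\Span G$ pointwise, we have $kN=k_0N$ and $k_0\in W_*(F')$. Now $k_0$ stabilises $F'$ and $G$, hence the complement $F$. For $p\in F$, the vector $k_0p-p$ lies in $\Span F$. It lies in $\Span G$ too, as $k_0$ is a product of reflections in roots of $\Span G$. So it lies in $\Span F'$. But it is orthogonal to $F'$, because $k_0$ fixes $F'$ pointwise. Hence $k_0p=p$, and $k_0\in W_*(F)$.

\smallskip\noindent(L3). Let $Fw$ reach $F_1$ and $F_2$, and put $F_0=F_1\vee F_2$. Let $\beta$ belong to the trace on $F_0$, and let $H$ be a facet containing $F_0$ but not $F$. We must show that $\beta\in\Span H$. This is clear if $\beta\in\Phi^*(F_0)$. Otherwise, by~\eqref{eq:join}, $\beta$ belongs to the trace on $F_1$ or on $F_2$. That trace is transversal, so it lies in $\Span H$.
\end{proof}

\begin{theorem}\label{thm:polytope}
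Let $C$ be the cone over $\PP=\operatorname{conv}(W\mu)$. The $\RR$-order of $R^0$ is a lattice if and only if $\PP$ is simple.
\end{theorem}

\begin{proof}
One direction is Proposition~\ref{prop:simple}. For the other, assume (L1). Take $\mu$ dominant, with stabiliser $W_J$, and let $F'$ be the ray through $\mu$. For $s\in S\setminus J$, put $O_s=W_J\alpha_s$, and let $O$ be the union of the $O_s$. The edges of $\PP$ at $\mu$ are the segments $[\mu,s_\beta\mu]$ with $\beta\in O$; see~\cite[Sections 1 and 2]{Ren09}. As $W$ is transitive on the vertices, it suffices to show that $O$ is linearly independent.

Fix $\beta_0\in O$, and let $F$ be the cone over the corresponding edge. For $\beta=k\alpha_s\in O_s$, with $k\in W_J$, the singleton $\{\beta\}=\Inv(F',ks)$ is an inversion set. The face $\langle F',\{\beta\}\rangle$ is the cone over the edge of $\beta$. So $\{\beta\}$ is transversal to $F$ whenever $\beta\ne\beta_0$.

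By (L1), $W_*(F)$ is transitive on each set $O_s\setminus\{\beta_0\}$. This group fixes $\beta_0$. Hence $(\beta_0,\cdot)$ is constant on each $O_s\setminus\{\beta_0\}$.

Suppose that $\sum_{\beta\in O}c_\beta\beta=0$. Every root of $O_s$ is congruent to $\alpha_s$ modulo $\Span\Phi_J$. So $\sum_{\beta\in O_s}c_\beta=0$ for each $s$. Let $\beta_0\in O_s$. If $O_s=\{\beta_0\}$, we get $c_{\beta_0}=0$ at once. Otherwise let $a$ be the value of $(\beta_0,\cdot)$ on $O_s\setminus\{\beta_0\}$. Pairing the relation with $\beta_0$ gives
\[
c_{\beta_0}\bigl((\beta_0,\beta_0)-a\bigr)=0.
\]
The roots of $O_s$ have equal length, so $a<(\beta_0,\beta_0)$. Hence $c_{\beta_0}=0$.
\end{proof}

Simplicity of $\PP$ is equivalent to rational smoothness of its projective toric variety. Renner~\cite{Ren09} has classified the sets $J$ for which this holds. So his list is also the list of $\JJ$-irreducible monoids whose $\RR$-order is a lattice.

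\begin{example}
The order is a lattice for the rook monoids (simplices), for the spin representations of type $B$ (cubes), for every regular weight in every type (permutohedra), and for every weight in rank two. It is not a lattice for the natural representations of the symplectic and orthogonal groups of rank at least three (cross-polytopes).
\end{example}

\begin{example}
For general cones the converse of Proposition~\ref{prop:simple} fails, so Theorem~\ref{thm:lattice} is needed. Let $C$ be the cone over the polar of a $W$-permutohedron. This is the case of a dual canonical monoid, for which $\Phi^*(F)=\emptyset$ whenever $F\ne C$; see~\cite{Can}. For $F'<F$, the only transversal set is then the empty one. So (L1) and (L2) hold, and (L3) follows from~\eqref{eq:join}. The order is a lattice, although $C$ is not simple when the rank is at least three.
\end{example}

\section{Representation theory of $R^0$}\label{sec:rep}

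In this section $R$ is any finite generalised Renner monoid. Modules are right modules over an arbitrary field.

\subsection{Idempotents, simple and projective modules}

For $x\in R^0$, put
\[
D_L(x)=\{g\in S\cup\Lambda\mid\pi_gx=x\},\qquad D_R(x)=\{g\in S\cup\Lambda\mid x\pi_g=x\}.
\]
For $e\in\Lambda$ and $I\subseteq\lambda^*(e)$, put
\[
A(e,I)=\{f\in\Lambda\mid f\ge e\}\cup\lambda_*(e)\cup I.
\]
We call these sets \emph{admissible}. There are $\sum_{e\in\Lambda}2^{|\lambda^*(e)|}$ of them, which is $2^n$ for the rook monoid.

\begin{theorem}\label{thm:simple}
The idempotents of $R^0$ are the elements $\pi_e\pi_{w_I}$ with $e\in\Lambda$ and $I\subseteq\lambda^*(e)$. The simple modules $L_A$ are one-dimensional and indexed by the admissible sets $A$. On $L_A$, the generator $\pi_g$ acts by $1$ if $g\in A$, and by $0$ otherwise.

The projective cover $P_A$ of $L_A$ has basis $\{x\mid D_L(x)=A\}$. The action is by multiplication, products outside the basis being $0$. The multiplicity of $L_B$ in $P_A$ is the number of $x$ with $D_L(x)=A$ and $D_R(x)=B$.
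\end{theorem}

\begin{proof}
Each $\pi_e\pi_{w_I}$ is idempotent, and Definition~\ref{def:act} shows that $D_R(\pi_e\pi_{w_I})=A(e,I)$.

Conversely, let $\varepsilon=\pi_u\pi_e\pi_v$ be an idempotent in normal form. By Section~\ref{sec:jtriv}, $D_R(\varepsilon)$ contains $e$ and all the letters of $u$ and $v$. Suppose that it contained some $s\in S\setminus\lambda(e)$. Then $\varepsilon$ would be fixed by $\pi_e\pi_s\pi_e=\pi_{ese}$. This is impossible, since $ese<e$ by Proposition~\ref{prop:god}, and $\varepsilon$ has type $e$. So $u=1$ and $v\in W_I$, where $I=D_R(\varepsilon)\cap\lambda^*(e)$. Every element of $I$ is a descent of $v$, so $v=w_I$.

For any $x$, a generator fixes $x$ on the left if and only if it fixes $\lfix(x)$, and similarly on the right. The remaining statements are thus those of Section~\ref{sec:jtriv}.
\end{proof}

\subsection{Ext-quivers}

The rule known for $0$-Hecke algebras~\cite{DHT,Fay} remains valid when $S$ is replaced by $S\cup\Lambda$. Two generators commute in $R^0$ if and only if they commute in $R$. In particular, all elements of $\Lambda$ commute, and $s\in S$ commutes with $f\in\Lambda$ exactly when $s\in\lambda(f)$.

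\begin{theorem}\label{thm:quiver}
Let $A$ and $B$ be admissible. The space $\Ext^1(L_A,L_B)$ has dimension $1$ if $A\setminus B$ and $B\setminus A$ are both nonempty and no element of the first commutes with an element of the second. Otherwise it is zero.
\end{theorem}

\begin{proof}
Let $\chi_A$ and $\chi_B$ be the characters of the two modules. Then $\Ext^1(L_A,L_B)$ is the space of functions $d$ on $R^0$ satisfying
\[
d(xy)=\chi_A(x)d(y)+d(x)\chi_B(y),
\]
modulo the multiples of $\chi_A-\chi_B$.

The generators are idempotent, so $d(\pi_g)=0$ whenever $\chi_A(\pi_g)=\chi_B(\pi_g)$. For $g,g'\in A\setminus B$, $\JJ$-triviality gives $(\pi_g\pi_{g'})^m=(\pi_{g'}\pi_g)^m$ for large $m$. Applying $d$ gives $d(\pi_{g'})=d(\pi_g)$. So $d$ is constant on $A\setminus B$, and likewise on $B\setminus A$.

Hence $\Ext^1$ vanishes if one of these two sets is empty. Otherwise its dimension is at most $1$. It equals $1$ exactly when the relations are respected by the function $d$ on words that takes the value $1$ on $A\setminus B$ and $0$ on the other generators. If $g\in A\setminus B$ and $g'\in B\setminus A$ commute, the relations are not respected, since $d(gg')=1$ and $d(g'g)=0$.

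Assume now that there is no such commuting pair. Call a word \emph{mixed} if it is a word in $A$ followed by a word in $B$, without being a word in $A$ or a word in $B$. On a word that is not mixed, $d=\chi_A(1-\chi_B)$, which depends only on the image of the word in $R^0$. So it suffices to show that no side of a defining relation is mixed.

A mixed word has a letter of $A\setminus B$ followed later by a letter of $B\setminus A$, and it never has two such letters in the opposite order. This excludes (R1)--(R3) and the commutation relations. It also excludes the longer braid relations, in which both orders occur.

There remains the word $\pi_f\pi_w\pi_{f'}$ of (R4). Write $A=A(e,I)$ and $B=A(e',I')$. The idempotents $e$ and $e'$ commute, so by our assumption they are comparable. Reversing words and exchanging $A$ with $B$ if necessary, we may assume $e'\le e$. Then $\lambda_*(e)\subseteq\lambda_*(e')$, so $A\setminus B\subseteq I$.

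If the word is mixed, then $f\ge e$, and $w$ has a prefix in $W_*(e)\times W_I$ whose second component is not trivial. So $w$ has a left descent in $I\subseteq\lambda^*(e)\subseteq\lambda^*(f)$. This contradicts $w\in\Red(f,f')$.
\end{proof}

\subsection{Restriction to the $0$-Hecke monoid}

For $J\subseteq S$, let $P_J^H$ be the indecomposable projective $H^0(W)$-module whose basis is the set of elements of $W$ with left descent set $J$.

\begin{theorem}\label{thm:res}
As an $H^0(W)$-module,
\[
P_A\simeq\bigoplus_{(u,e,J)}P_J^H,
\]
where the sum runs over the triples with $e\in\Lambda$, $u\in W^{\lambda(e)}$, $\lambda_*(e)\subseteq J\subseteq S$ and $D_L(\pi_u\pi_e\pi_{w_J})=A$. In particular, the algebra of $R^0$ is projective over the $0$-Hecke algebra.
\end{theorem}

\begin{proof}
The right action of $H^0(W)$ preserves faces. So $P_A$ is a direct sum of $H^0(W)$-modules, one for each face $F=u(e)$.

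Fix $F$ and put $K=\lambda_*(e)$. The map $x=uev\mapsto z=w_Kv$ is a bijection from the elements with face $F$ to the elements of $W$ whose left descent set contains $K$. By Deodhar's lemma it commutes with the right action of each $\pi_s$. Moreover $x=\pi_u\pi_e\pi_z$.

We claim that $D_L(x)$ depends only on $F$ and on the left descent set $J$ of $z$. An element $f\in\Lambda$ lies in $D_L(x)$ if and only if $F\le f$. For $s\in S$ there are two cases. If $su\in W^{\lambda(e)}$, then $s\in D_L(x)$ if and only if $\ell(su)<\ell(u)$. Otherwise $su=ut$ with $t\in\lambda(e)$, and $s\in D_L(x)$ if and only if $t\in J$. This proves the claim, and so $D_L(x)=D_L(\pi_u\pi_e\pi_{w_J})$.

The basis of the summand of $F$ is therefore a union of left descent classes of $W$. The right action can only enlarge the left descent set. So this summand has a filtration whose quotients are the corresponding modules $P_J^H$. These are projective, so the filtration splits.
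\end{proof}

\begin{example}
For $R_2^0$, the elements $\pi_u\pi_e\pi_{w_J}$ whose set $D_L$ is $\{1,s_1\}$ are the rooks $21$, $01$ and $10$. The corresponding sets $J$ are $\{s_1\}$, $\emptyset$ and $\{s_1\}$. So this projective module restricts to $2P^H_{\{s_1\}}\oplus P^H_\emptyset$, in agreement with the tables of~\cite{GH}.
\end{example}

\end{document}
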